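\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem*{mainthm}{Theorem \ref{thm:main}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{corfut}{Corollary \ref{cor:futaki}}

\begin{document}

\title{Entropy decay and convergence of the K\"ahler-Ricci flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Munteanu and Sz\'ekelyhidi proved that the K\"ahler-Ricci flow on a Fano
manifold converges exponentially fast if the $\bar\partial$-operator on
vector fields has a uniform spectral gap and the Mabuchi energy decreases
no faster than logarithmically. We give a short proof, by showing that the
entropy of the Ricci potential is bounded by a multiple of its own rate of
decrease. The proof needs no smoothing lemma and no prior knowledge that
the Futaki invariant vanishes.
\end{abstract}

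\maketitle

\section{Introduction}
Consider a Fano manifold $X$ of complex dimension $n$, and a solution of
the normalized K\"ahler-Ricci flow
\[
\frac{\partial}{\partial t}g_{i\bar j}=g_{i\bar j}-R_{i\bar j}
=\partial_i\partial_{\bar j}u,\qquad g(0)\in c_1(X).
\]
The solution is defined for all $t\geqslant0$ by the work of
Cao~\cite{Cao85}, and one would like to know when it converges.
Phong-Sturm~\cite{PS06} related this question to the smallest positive
eigenvalue $\lambda_t$ of $\bar\partial^*\bar\partial$ on $T^{1,0}$ vector
fields, taken with respect to $g(t)$.
Phong-Song-Sturm-Weinkove~\cite{PSSW09} obtained convergence when
$\lambda_t$ stays away from zero and the Mabuchi energy $\mathcal M$ has a
lower bound. Munteanu-Sz\'ekelyhidi~\cite{MS11} then relaxed the second
condition. The purpose of this paper is to give a simpler proof of their
theorem. We write
\[
Y(t)=\int_X|\nabla u|^2\,\omega^n=-\frac{d}{dt}\mathcal M(g(t)).
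\]

\begin{mainthm}
Let $\lambda_t\geqslant\lambda>0$ for all $t$. If
$\mathcal M(g(t))>-C\log(1+t)-D$ for some constants $C,D$, or more
generally if $\inf_{t\geqslant0}Y(t)=0$, then $g(t)$ converges to a
K\"ahler-Einstein metric, exponentially fast in every $C^k$ norm.
\end{mainthm}

The proof in \cite{MS11} has two parts. First the Futaki invariant is shown
to vanish, using the smoothing lemma of \cite{PSSW09} and Donaldson's lower
bound \cite{Don05} for the Calabi functional. Then $Y$ is shown to decay,
using its evolution equation, an integral estimate for a cubic term, and a
continuity argument in time.

The work closest to ours is that of Zhang~\cite{Zha10}, who simplified the
second part and showed that it only requires the spectral gap and the
vanishing of the Futaki invariant. He derives a strict weighted Poincar\'e
inequality for $u$ from an eigenfunction expansion. He then bounds the
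second time derivative of the weighted mean of $u$ to show that the
variance of $u$ tends to zero, and finally gets exponential decay from the
evolution equation of the variance. To deduce Theorem~\ref{thm:main} from
his result one still needs the first part of \cite{MS11}.

From Zhang we take the idea of improving the weighted Poincar\'e
inequality. We apply the improvement directly to the entropy
\[
H=-\frac1V\int_Xue^{-u}\,\omega^n,\qquad\text{where}\quad
\int_Xe^{-u}\,\omega^n=\int_X\omega^n=V.
\]
The monotonicity of $H$ goes back to \cite{Pal08} and \cite{PSSW09}; see
also \cite{He16}. Let $\pi$ be the $L^2$ projection onto the potentials of
holomorphic vector fields. In Section~\ref{sec:main} we show that for large
$t$
\[
H\leqslant C\Vert u\Vert_{L^2}^2\leqslant 4C\Vert u-\pi u\Vert_{L^2}^2
\leqslant -C'\frac{dH}{dt},
\]
so that $H$ decays exponentially. The first inequality is calculus. The
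third comes from completing a square (Lemma~\ref{lem:poincare}). The second
is linear algebra (Lemma~\ref{lem:projection}), and it takes the place of
the whole first part of \cite{MS11}, including Donaldson's theorem. We
never differentiate $Y$, the variance of $u$ or $dH/dt$ in time. As in the
earlier proofs we quote Perelman's estimates, and the standard higher order
estimates for bounded potentials. Nothing else is quoted beyond linear
elliptic theory and interpolation.

In Section~\ref{sec:futaki} we observe that Zhang's theorem comes out of
the same argument, with Lemma~\ref{lem:projection} omitted.

\begin{corfut}[Zhang]
If $\lambda_t\geqslant\lambda>0$ for all $t$ and the Futaki invariant of
$X$ is zero, then the conclusion of Theorem~\ref{thm:main} holds.
\end{corfut}

\section{Background}
Here we fix notation, state the two quoted results, and derive some
standard formulas. We use the probability measures
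\[
d\nu=V^{-1}\omega^n,\qquad d\mu=e^{-u}\,d\nu,
\]
so that $H=-\int u\,d\mu$. Unmarked norms $\Vert\cdot\Vert$ and inner
products $\langle\cdot,\cdot\rangle$ are those of $L^2(\nu)$ at time $t$.
Functions may be complex valued,
$\Delta=g^{i\bar j}\partial_i\partial_{\bar j}$, and
$\nabla f=g^{i\bar j}f_{\bar j}\,\partial_i$. The letters $c,C$ denote
positive constants which are independent of $t$ and may change from line
to line. If $\mathfrak h$ is the space of holomorphic vector fields, then
the hypothesis $\lambda_t\geqslant\lambda$ says that
\begin{equation}\label{eq:gap}
\lambda\min_{W\in\mathfrak h}\Vert Z-W\Vert^2\leqslant
\Vert\bar\partial Z\Vert^2
\quad\text{for every smooth $T^{1,0}$ vector field $Z$.}
\end{equation}

Perelman's estimates (see \cite{ST08}, or \cite[Section 2]{PSSW09}) give
a constant $C_0$ such that $|u|\leqslant C_0$, the function $u$ is
$C_0$-Lipschitz for $g(t)$, and geodesic balls of radius $r\leqslant1$ have
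volume at least $cr^{2n}$. In particular the norms of $L^2(\mu)$ and
$L^2(\nu)$ are uniformly equivalent, and we pass between them freely.
Moreover, if $A=\Vert u\Vert_{C^0}$, then $|u|\geqslant A/2$ on a ball of
radius $A/(2C_0)$. So, as in \cite{PSSW09},
\begin{equation}\label{eq:C0}
\Vert u\Vert_{C^0}^{2n+2}\leqslant C\Vert u\Vert^2.
\end{equation}

The second quoted result is the parabolic form of Yau's estimates
\cite{Yau78}, \cite{Cao85}; see \cite[Lemma 3]{PSS07} and its proof.
Suppose that $g_{i\bar j}(t)=g_{i\bar j}(0)+\phi_{i\bar j}(t)$, where
$\phi(0)$ is constant and
\begin{equation}\label{eq:MA}
\dot\phi=\log\frac{\omega^n}{\omega(0)^n}+\phi+u(0).
\end{equation}
If $\phi$ and $\dot\phi$ are uniformly bounded, then $\phi$ is uniformly
bounded in each $C^k$ norm of $g(0)$, and $g(t)\geqslant c\,g(0)$.

Next, the adjoint of $\nabla$ with respect to $\mu$ is
\[
\nabla^*Z=Z^iu_i-\nabla_iZ^i=Z(u-\log\det g)-\partial_iZ^i.
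\]
Commuting derivatives and using $R_{i\bar j}+u_{i\bar j}=g_{i\bar j}$ gives
\begin{equation}\label{eq:commute}
\partial_{\bar j}(\nabla^*Z)=g_{i\bar j}Z^i+(u_i-\nabla_i)\nabla_{\bar j}Z^i.
\end{equation}
Take $Z=\nabla h$, multiply by $\overline{Z^j}$ and integrate by parts.
Since $\nabla_{\bar i}\nabla_{\bar j}h$ is symmetric, we get the weighted
Bochner formula (see \cite{Fut88})
\begin{equation}\label{eq:bochner}
\int|\nabla^*\nabla h|^2\,d\mu
=\int|\nabla h|^2\,d\mu+\int|\bar\partial\nabla h|^2\,d\mu.
\end{equation}
Let us write
\[
P(f)=\int|\nabla f|^2\,d\mu-\int\Big|f-\int f\,d\mu\Big|^2\,d\mu
\]
for the deficit in the weighted Poincar\'e inequality. For
$W\in\mathfrak h$ put $\theta_W=\nabla^*W$. Then $\int\theta_W\,d\mu=0$,
and $\nabla\theta_W=W$ by \eqref{eq:commute}. Thus
$\nabla^*\nabla\theta_W=\theta_W$, and so $P$ vanishes on the finite
dimensional space of holomorphy potentials
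\[
E=\{\theta_W+a\,|\,W\in\mathfrak h,\ a\in\mathbf C\}.
\]
We denote by $\pi$ the orthogonal projection of $L^2(\nu)$ onto $E$. Both
$E$ and $\pi$ depend on $t$.

Finally, along the flow $\partial_t\log\det g=\Delta u$, so
$\dot R_{i\bar j}=-(\Delta u)_{i\bar j}$ and $\dot u-\Delta u-u$ is constant
on $X$. Since $\mu$ has mass one, this constant is $H$. Hence, for fixed
$W\in\mathfrak h$,
\begin{equation}\label{eq:evolution}
\partial_t(d\nu)=\Delta u\,d\nu,\qquad
\partial_t(d\mu)=-(u+H)\,d\mu,\qquad
\partial_t\theta_W=W(u).
\end{equation}
Using $\int\dot u\,d\mu=\int\Delta u\,d\mu=\int|\nabla u|^2\,d\mu$ we also
find
\begin{equation}\label{eq:dH}
\frac{dH}{dt}=-\int\dot u\,d\mu+\int u(u+H)\,d\mu=-P(u).
\end{equation}

\section{The main argument}\label{sec:main}
This section is devoted to the theorem of Munteanu-Sz\'ekelyhidi.

\begin{theorem}\label{thm:main}
Let $\lambda_t\geqslant\lambda>0$ for all $t$. If
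$\mathcal M(g(t))>-C\log(1+t)-D$ for some constants $C,D$, or more
generally if $\inf_{t\geqslant0}Y(t)=0$, then $g(t)$ converges to a
K\"ahler-Einstein metric, exponentially fast in every $C^k$ norm.
\end{theorem}

There are three lemmas, and \eqref{eq:gap} is assumed throughout. The first
is the duality proof of the Poincar\'e inequality, in the manner of
H\"ormander~\cite{Hor65}, with the error terms kept.

\begin{lemma}\label{lem:poincare}
For each smooth function $f$ we have $P(f)\geqslant0$, and there is a
$W\in\mathfrak h$ such that
\[
\Vert f-\pi f\Vert^2\leqslant C\Vert\nabla f-W\Vert^2\leqslant C'P(f).
\]
\end{lemma}
\begin{proof}
We may assume that $\int f\,d\mu=0$, and solve $\nabla^*\nabla h=f$.
Expanding the square and using \eqref{eq:bochner},
\[
\int\big(|\nabla f-\nabla h|^2+|\bar\partial\nabla h|^2\big)\,d\mu
=\int\big(|\nabla f|^2-2|f|^2+|f|^2\big)\,d\mu=P(f).
\]
So $P\geqslant0$. Applying \eqref{eq:gap} to $\nabla h$ we get
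$W\in\mathfrak h$ with
\[
\Vert\nabla f-W\Vert\leqslant\Vert\nabla f-\nabla h\Vert
+\lambda^{-1/2}\Vert\bar\partial\nabla h\Vert\leqslant CP(f)^{1/2}.
\]
Finally $P(f-\theta_W)\geqslant0$ gives
$\Vert f-\pi f\Vert\leqslant\Vert f-\theta_W\Vert\leqslant
C\Vert\nabla f-W\Vert$.
\end{proof}

\begin{lemma}\label{lem:entropy}
We have $c\Vert u\Vert^2\leqslant H\leqslant C\Vert u\Vert^2$ and
$H\leqslant CY$.
\end{lemma}
\begin{proof}
The normalization of $u$ gives $H=\int\big(1-(1+u)e^{-u}\big)\,d\nu$, and
$1-(1+s)e^{-s}=\int_0^s\tau e^{-\tau}\,d\tau$ is comparable to $s^2$ for
$|s|\leqslant C_0$. This proves the first claim. The function $w=u+H$ is
uniformly bounded, with $\int w\,d\mu=0$ and $\int e^w\,d\mu=e^H$. Since
$P(u)\geqslant0$,
\[
H\leqslant e^H-1=\int(e^w-1-w)\,d\mu\leqslant C\int w^2\,d\mu
\leqslant CY.\qedhere
\]
\end{proof}

The last lemma says that once $u$ is small, it is almost orthogonal to $E$.
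Its proof begins with an approximate version of Matsushima's observation
\cite{Mat57} that $E$ is closed under conjugation for a K\"ahler-Einstein
metric. The conserved quantities in the proof are the Futaki invariant
\cite{Fut88} and the Futaki-Mabuchi bilinear form \cite{FM95}, and the
function $\xi$ is modelled on the extremal potential of \cite{FM95},
\cite{Mab01}.

\begin{lemma}\label{lem:projection}
If $\Vert u\Vert_{C^0}\to0$ as $t\to\infty$, then
$\Vert\pi u\Vert\leqslant\frac12\Vert u\Vert$ for all large $t$.
\end{lemma}
\begin{proof}
Put $v=1-e^{-u}$, so that $v\,d\nu=d\nu-d\mu$. Let $\theta\in E$.
Integration by parts gives
$\Vert\nabla\bar\theta\Vert=\Vert\nabla\theta\Vert$, and $P(\theta)=0$
gives $\Vert\nabla\theta\Vert\leqslant C\Vert\theta\Vert$. Therefore
\[
P(\bar\theta)=P(\bar\theta)-P(\theta)
=\int\big(|\nabla\theta|^2-|\nabla\bar\theta|^2\big)v\,d\nu
\leqslant C\Vert v\Vert_{C^0}\Vert\theta\Vert^2.
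\]
By Lemma~\ref{lem:poincare} there is $\epsilon=\epsilon(t)\to0$ such that
\begin{equation}\label{eq:conjugate}
\Vert\bar\theta-\pi\bar\theta\Vert\leqslant\epsilon\Vert\theta\Vert
\quad\text{for all }\theta\in E.
\end{equation}
From now on take $t\geqslant t_0$, where $t_0$ is so large that
$\epsilon\leqslant1/2$. Then
$\Vert\theta\Vert\leqslant2\Vert\pi\bar\theta\Vert$, so the real linear map
$\theta\mapsto\pi\bar\theta$ is a bijection of $E$.

We identify the spaces $E$ at different times by keeping $W$ and $a$ fixed
in $\theta=\theta_W+a$. By \eqref{eq:evolution} and an integration by
parts,
\[
\frac{d}{dt}\int\theta^2\,d\nu
=\int\big(2\theta\,W(u)+\theta^2\Delta u\big)\,d\nu=0.
\]
Polarizing, $\int\theta\eta\,d\nu$ is independent of $t$ for all
$\theta,\eta\in E$. Taking $\eta=1$ shows that the same is true of
$\int\theta v\,d\nu=\int\theta\,d\nu-a$.

Choose $\xi\in E$ with $\pi\bar\xi=\pi v$ at time $t_0$. This equation says
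that $\int\theta\xi\,d\nu=\int\theta v\,d\nu$ for all $\theta\in E$, so it
continues to hold at all later times. In particular
$\Vert\xi\Vert\leqslant2\Vert\pi v\Vert$. The number
$\langle v,\bar\xi\rangle=\int\xi v\,d\nu$ is independent of $t$, and its
modulus is at most $2\Vert v\Vert^2\to0$. Hence it is zero, and
\eqref{eq:conjugate} gives
\[
\Vert\pi v\Vert^2=\langle v,\pi\bar\xi\rangle
=\langle v,\pi\bar\xi-\bar\xi\rangle
\leqslant\epsilon\Vert v\Vert\,\Vert\xi\Vert
\leqslant2\epsilon\Vert v\Vert\,\Vert\pi v\Vert.
\]
Since $|v|\leqslant C|u|$ and $|u-v|\leqslant Cu^2$, we conclude that
\[
\Vert\pi u\Vert\leqslant\Vert\pi v\Vert+\Vert u-v\Vert
\leqslant C\big(\epsilon+\Vert u\Vert_{C^0}\big)\Vert u\Vert,
\]
and the coefficient tends to zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\inf Y>0$ then $\mathcal M$ decreases at least linearly, so under
either hypothesis $\inf Y=0$. Now $H$ is nonincreasing by \eqref{eq:dH},
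and $0\leqslant H\leqslant CY$, so $H\to0$. Lemma~\ref{lem:entropy} and
\eqref{eq:C0} give
\begin{equation}\label{eq:uH}
\Vert u\Vert_{C^0}^{2n+2}\leqslant CH,
\end{equation}
so Lemma~\ref{lem:projection} applies. For large $t$, Lemmas
\ref{lem:entropy}, \ref{lem:projection} and \ref{lem:poincare}, in this
order, yield
\[
H\leqslant C\Vert u\Vert^2\leqslant4C\Vert u-\pi u\Vert^2
\leqslant C'P(u)=-C'\frac{dH}{dt}.
\]
Thus $H$ decays exponentially, and by \eqref{eq:uH} so does
$\Vert u\Vert_{C^0}$.

The rest is routine. Define
\[
b(t)=\int_t^\infty e^{t-s}H(s)\,ds,\qquad
\phi(t)=b(t)+\int_0^t(u+H)\,ds.
\]
Then $g_{i\bar j}(t)=g_{i\bar j}(0)+\phi_{i\bar j}(t)$ and
$\dot\phi=u+b$. By \eqref{eq:evolution} we have
$d\mu(t)=e^{b-\phi}\,d\mu(0)$, which is the equation \eqref{eq:MA}. Since
$\Vert\dot\phi\Vert_{C^0}\leqslant Ce^{-ct}$, the potential $\phi$ is
uniformly bounded. The higher order estimates then show that
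$g(t)\geqslant c\,g(0)$ and that $\phi$ is bounded in every $C^k$ norm of
$g(0)$. By \eqref{eq:MA} so is $\dot\phi$, and interpolation gives
\[
\Vert\dot\phi\Vert_{C^k}\leqslant
C_k\Vert\dot\phi\Vert_{C^0}^{1/2}\Vert\dot\phi\Vert_{C^{2k}}^{1/2}
\leqslant C_k'e^{-ct/2}.
\]
Hence $g(t)$ converges exponentially fast in every $C^k$ to a K\"ahler
metric. The limit is K\"ahler-Einstein because
$g_{i\bar j}-R_{i\bar j}=\dot\phi_{i\bar j}\to0$.
\end{proof}

\section{The case of vanishing Futaki invariant}\label{sec:futaki}
The Futaki invariant of $W\in\mathfrak h$ is
$\int_XW(u)\,\omega^n=V\langle W,\nabla u\rangle$. When it is known in
advance to be zero, the argument is shorter still, and we recover
\cite[Theorem 1.6]{Zha10}.

\begin{cor}[Zhang]\label{cor:futaki}
If $\lambda_t\geqslant\lambda>0$ for all $t$ and the Futaki invariant of
$X$ is zero, then the conclusion of Theorem~\ref{thm:main} holds.
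\end{cor}
\begin{proof}
The vector field $\nabla u$ is orthogonal to $\mathfrak h$ at each time, so
$\Vert\nabla u\Vert\leqslant\Vert\nabla u-W\Vert$ for every
$W\in\mathfrak h$. Lemmas \ref{lem:entropy} and \ref{lem:poincare} give
\[
H\leqslant CY\leqslant C'P(u)=-C'\frac{dH}{dt}
\]
for all $t\geqslant0$. So $H$ and $\Vert u\Vert_{C^0}$ decay exponentially,
and the last paragraph of the proof of Theorem~\ref{thm:main} applies.
\end{proof}

\end{document}
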